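\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{esint}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KG}{\mathcal{K}_{G}}
\newcommand{\AG}{\mathcal{A}_{G}}
\newcommand{\Id}{\mathrm{Id}}

\title{Symmetric Gauss curvature shrinkers from Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 53E10, 35J96}
\keywords{Gauss curvature flow, Self-similar solution, Isotropic measure, Minkowski problem}

\begin{document}

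\begin{abstract}
We give a short variational proof of a theorem of Andrews and Rajpal: every closed orthogonal group that is not transitive on the sphere preserves a non-spherical self-similar solution of the $\alpha$-Gauss curvature flow, for all $\alpha$ below an explicit threshold. The solution maximizes the least entropy in an affine orbit. One lower bound, obtained from Jensen's inequality, shows both that the maximizer solves the equation and that it is not a ball. The proof uses no flow.
\end{abstract}
\maketitle

\section{Introduction}

Motion by Gauss curvature goes back to Firey's study of worn stones \cite{Firey}. For $\alpha>0$, the $\alpha$-Gauss curvature flow moves a closed convex hypersurface in $\R^{n+1}$, $n\ge1$, with velocity $-K^{\alpha}\nu$, where $K$ is the Gauss curvature and $\nu$ the outer normal. Up to translation and scaling, its self-similar solutions are given by
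\begin{equation}\label{soliton}
\langle X,\nu\rangle=K^{\alpha}.
\end{equation}

For $\alpha>1/(n+2)$ the rescaled flow converges to a solution of \eqref{soliton}, and this must be a sphere \cite{A99,GN,AGN,BCD}. At $\alpha=1/(n+2)$ the limits are ellipsoids \cite{A96}. For smaller powers, Andrews classified the solutions in the plane \cite{A03} and constructed higher-dimensional examples with irreducible symmetry groups \cite{A00}. Andrews and Rajpal \cite[Theorems 1.1 and 9.1]{AR} recently removed the irreducibility assumption. The purpose of this note is to give a simpler proof of their result, with the same groups and the same range of exponents.

\begin{theorem}[Andrews--Rajpal]\label{main}
Suppose that the closed subgroup $G\subset O(n+1)$ is not transitive on $\Sp^n$. Then there is a nonzero $G$-invariant spherical harmonic of some degree $d\ge3$. For any such $d$ and any
\[
0<\alpha<\frac1{(d-1)(n+d)},
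\]
equation \eqref{soliton} has a smooth, closed, uniformly convex, $G$-invariant solution which is not a sphere.
\end{theorem}

To our knowledge, the proof in \cite{AR} is the only earlier one in this generality. It adds a nonlocal linear term to the flow, so that the hypersurface always minimizes an entropy within its affine orbit. It then establishes short-time existence, control of the nonlocal term, upper and lower speed bounds, curvature bounds, higher regularity and subsequential convergence. Direct maximization has been used for irreducible groups by Du, Liu and Lu \cite{DLL}, and for discrete groups with a spanning property by Du, Wang and Zhu \cite{DWZ}. In those settings the symmetry itself prevents the bodies from degenerating. The bifurcation arguments of Liu and Lu \cite{LL} and of Gao and Wan \cite{GW} treat simplex and axial symmetry, for exponents near the bifurcation values.

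We keep the idea of Andrews and Rajpal that the entropy should be minimized along affine orbits, but use it in a static problem. Put $q=\frac1\alpha-1$. For a convex body $\Omega$, let $\sigma_\Omega$ be its support function and $v(\Omega)$ its volume divided by that of the unit ball $B$. Define the scale invariant entropy
\[
\E(\Omega)=\frac1q\log\fint_{\Sp^n}\sigma_\Omega^{-q}+\frac1{n+1}\log v(\Omega)
\]
if the origin is interior to $\Omega$, and $\E(\Omega)=+\infty$ otherwise. Let $\KG$ be the set of $G$-invariant convex bodies, and let $\AG$ be the group of invertible affine maps that commute with every element of $G$. This group acts on $\KG$, and we set
\[
\E_*(\Omega)=\inf_{\Phi\in\AG}\E(\Phi\Omega),\qquad \Omega\in\KG .
\]

\begin{theorem}\label{maxmin}
Let $0<\alpha<\frac1{n+2}$ and let $G$ be any subgroup of $O(n+1)$. Then
\begin{enumerate}
\item $\E_*$ attains its maximum on $\KG$;
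\item the $\AG$-orbit of each maximizer contains a body whose boundary is a smooth, uniformly convex solution of \eqref{soliton}.
\end{enumerate}
\end{theorem}

Since $\E_*$ is constant on orbits, the first assertion follows quickly from John's theorem. The remaining work is to bound the infimum $\E_*$ from below, and Lemma \ref{key} does this by Jensen's inequality. We use the lemma twice. In Section \ref{sec:max} it forces a maximizer to give equality in Minkowski's inequality, which yields \eqref{soliton}. In Section \ref{sec:construction} it shows that a perturbed ball has larger $\E_*$ than the ball. We never differentiate $\E_*$, so we do not need the minimizing position to be unique or to depend smoothly on the body. The only result we use from nonlinear PDE is regularity for the classical Minkowski problem, applied after the weak solution has been found. The convergence theorem for the modified flow \cite[Theorem 1.2]{AR} is a separate result, which we neither use nor reprove.

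Several ingredients come from earlier work. Up to a constant factor, $\E$ is the logarithm of the entropy $Z_{1/\alpha}$ of \cite{A97,AR}. The isotropy of its minimizing position, the use of John's ellipsoid to bound the entropy, and the perturbation by an invariant harmonic all appear in \cite{AR}. Isotropy of minimizing positions goes back to Petty \cite{P61}; see also \cite{LYZ}. Maximizing a minimum over translations is the method of Chou and Wang \cite{CW} for the subcritical $L_p$ Minkowski problem, and maximizing a minimum over affine images is the setting of Ball's reverse isoperimetric inequality \cite{Ball}. The competitor in Section \ref{sec:max} is a curvature image in the sense of Petty \cite{P85} and Lutwak \cite{Lutwak}, in the generalized form that Ivaki \cite{Ivaki} combined with Minkowski's inequality to solve subcritical $L_p$ Minkowski problems. What we add is the combination of these ideas through Lemma \ref{key}.

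\subsection*{AI Disclosure.} This note, including its proofs, was produced by an AI system.

\section{Notation and classical results}

We collect here the results quoted without proof. A general reference for the convex geometry is \cite{Schneider}.

All averages $\fint$ are over $z\in\Sp^n$ with respect to spherical Lebesgue measure $\mu$. A convex body is a compact convex set $\Omega\subset\R^{n+1}$ with interior points. Its support function $\sigma_\Omega(z)=\max_{x\in\Omega}\langle x,z\rangle$ is Lipschitz, and is positive on $\Sp^n$ exactly when the origin is interior to $\Omega$. We say that $\Omega$ has \emph{curvature function} $f$ if its surface area measure is $f\,d\mu$.

Write $A[\sigma]=\nabla^2\sigma+\sigma\,\Id$ in an orthonormal frame on $\Sp^n$. A smooth function $\sigma$ with $A[\sigma]>0$ is the support function of a smooth, uniformly convex body, with curvature function $\det A[\sigma]=1/K$. Since $q+1=1/\alpha$, equation \eqref{soliton} becomes
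\begin{equation}\label{MA}
\det A[\sigma]=\sigma^{-q-1}.
\end{equation}
Along a smooth family of such bodies, the first variation of volume is
\begin{equation}\label{dv}
\dot v=(n+1)\fint\dot\sigma\,\det A[\sigma].
\end{equation}

By John's theorem, each convex body $\Omega$ contains a unique ellipsoid of largest volume. Writing it as $p+PB$, with $P$ symmetric and positive definite, one has
\begin{equation}\label{john}
B\subset P^{-1}(\Omega-p)\subset(n+1)B.
\end{equation}
By Blaschke's selection theorem, the convex bodies between $B$ and $(n+1)B$ form a compact set in the Hausdorff metric. This metric is the uniform distance between support functions, and volume is continuous with respect to it.

\begin{defn}
A positive continuous function $f$ on $\Sp^n$ is \emph{centred} if $\fint f\,z=0$. It is \emph{isotropic} if $\fint f\,z\otimes z=\frac{1}{n+1}\big(\fint f\big)\Id$.
\end{defn}

For centred $f$, the functional
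\[
W_f(\Omega)=\frac1{n+1}\log v(\Omega)-\log\fint\sigma_\Omega f
\]
is defined on all convex bodies and is invariant under translations and dilations. Minkowski's existence theorem and his first inequality, with its equality case, can be stated together as follows \cite[Sections 7.2, 8.1 and 8.2]{Schneider}.

\begin{theorem}[Minkowski]\label{minkowski}
Every centred $f$ is the curvature function of a convex body $\Gamma$, unique up to translation. For every convex body $\Omega$,
\[
\fint\sigma_\Omega f\ge v(\Gamma)^{\frac n{n+1}}v(\Omega)^{\frac1{n+1}},
\]
with equality if and only if $\Omega=\lambda\Gamma+p$ for some $\lambda>0$ and $p\in\R^{n+1}$. Thus the maximizers of $W_f$ are exactly the bodies $\lambda\Gamma+p$.
\end{theorem}

\begin{theorem}[Regularity in the Minkowski problem]\label{regularity}
Let $k\ge0$ be an integer and $0<\beta<1$. If a convex body $\Omega$ has a positive curvature function $f\in C^{k,\beta}(\Sp^n)$, then $\sigma_\Omega\in C^{k+2,\beta}(\Sp^n)$, $A[\sigma_\Omega]>0$ and $\det A[\sigma_\Omega]=f$.
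\end{theorem}

The case $k=0$ is due to Caffarelli \cite{C1,C2}, and the other cases follow by Schauder theory. See also \cite[Proposition 1.2]{CW} and \cite{BBC}.

\section{Least entropy in an affine orbit}\label{sec:orbit}

From now on $0<\alpha<\frac1{n+2}$, which means that
\[
\gamma:=q-n-1>0.
\]
The elements of $\AG$ are the maps $x\mapsto T(x-p)$, where $T$ is invertible and commutes with $G$, and $p$ is fixed by $G$. As $\E$ is scale invariant, we may assume $|\det T|=1$ when computing $\E_*$. Let $S$ be the inverse transpose of $T$. Since $G$ is orthogonal, $S$ commutes with $G$ if and only if $T$ does.

The map $z\mapsto Sz/|Sz|$ of $\Sp^n$ has Jacobian $|Sz|^{-n-1}$, and $\sigma_{T(\Omega-p)}(Sz/|Sz|)=\sigma_{\Omega-p}(z)/|Sz|$. For $p$ interior to $\Omega$, a change of variables therefore gives
\begin{equation}\label{change}
\E\big(T(\Omega-p)\big)=\frac1q\log I(S,p)+\frac1{n+1}\log v(\Omega),
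\qquad
I(S,p):=\fint\frac{|Sz|^{\gamma}}{(\sigma_\Omega(z)-\langle p,z\rangle)^{q}} .
\end{equation}
The next statement is a variant of part of \cite[Proposition 3.3]{AR}, with translations included.

\begin{proposition}\label{position}
For $\Omega\in\KG$, the infimum $\E_*(\Omega)$ is finite and attained. If $\E(\Omega)=\E_*(\Omega)$, then $\sigma_\Omega^{-q-1}$ is centred and $\sigma_\Omega^{-q}$ is isotropic.
\end{proposition}

\begin{proof}
Consider $I$, with values in $(0,\infty]$, on the closed set of pairs $(S,p)$ such that $S$ commutes with $G$, $|\det S|=1$, and $p\in\Omega$ is fixed by $G$. It is finite when $p$ is the centroid of $\Omega$, and it is lower semicontinuous by Fatou's lemma. For each $S$ there is a unit vector $e$ with $|Sz|\ge\|S\|\,|\langle z,e\rangle|$ for all $z$, so
\[
I(S,p)\ge(\operatorname{diam}\Omega)^{-q}\,\|S\|^{\gamma}\fint|z_1|^{\gamma}.
\]
Since $\gamma>0$, the sublevel sets of $I$ are compact, and $I$ attains its minimum. If $p\in\partial\Omega$, the Lipschitz function $\sigma_{\Omega-p}$ vanishes at some $z_0\in\Sp^n$. The integrand is then at least $c|z-z_0|^{-q}$ with $c>0$, and $I(S,p)=\infty$ because $q>n$. Hence the minimum occurs at an interior $p$, and the first claim follows from \eqref{change}.

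Now suppose $\E(\Omega)=\E_*(\Omega)$, so that the origin is interior to $\Omega$ and $(\Id,0)$ minimizes $I$. Let $b=\fint\sigma_\Omega^{-q-1}z$, and let $\Lambda$ be the trace-free part of the symmetric matrix $\fint\sigma_\Omega^{-q}\,z\otimes z$. Since $\sigma_\Omega$ is $G$-invariant, $G$ fixes $b$ and commutes with $\Lambda$. So $(\Id,sb)$ and $(e^{s\Lambda},0)$ are admissible for small $|s|$, and
\[
0=\frac{d}{ds}\Big|_{s=0}I(\Id,sb)=q|b|^2,
\qquad
0=\frac{d}{ds}\Big|_{s=0}I(e^{s\Lambda},0)=\gamma\fint\sigma_\Omega^{-q}\langle\Lambda z,z\rangle=\gamma\operatorname{tr}(\Lambda^2).
\]
Thus $b=0$ and $\Lambda=0$.
\end{proof}

Conversely, any centred function and any isotropic probability density together give a lower bound for the entropy on a whole orbit. They need not be related to the body or to each other.

\begin{lemma}\label{key}
Let $f$ be centred, and let $w$ be isotropic with $\fint w=1$. Then for every $\Omega\in\KG$,
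\begin{equation}\label{lower}
\E_*(\Omega)\ge W_f(\Omega)+H(f,w),
\qquad\text{where}\quad
H(f,w)=\fint w\log f-\frac{q+1}{q}\fint w\log w .
\end{equation}
\end{lemma}

\begin{proof}
Let $|\det S|=1$. Choose orthonormal coordinates in which $|Sz|^2=\sum_i\lambda_iz_i^2$, so that $\prod_i\lambda_i=1$. Since $\sum_i z_i^2=1$, concavity of the logarithm and isotropy give
\[
\fint w\log|Sz|^2\ge\sum_i\log\lambda_i\fint wz_i^2=\frac1{n+1}\sum_i\log\lambda_i=0 .
\]
Let $p$ be interior to $\Omega$ and put $\sigma=\sigma_{\Omega-p}>0$. As $f$ is centred, $\fint\sigma_\Omega f=\fint\sigma f$. Jensen's inequality for the probability density $w$ says that $\log\fint u\ge\fint w\log(u/w)$ for positive continuous $u$. Applying it twice,
\begin{align*}
\frac1q\log I(S,p)+\log\fint\sigma_\Omega f
&\ge\frac1q\fint w\log\frac{\sigma^{-q}|Sz|^{\gamma}}{w}+\fint w\log\frac{\sigma f}{w}\\
&=\frac\gamma q\fint w\log|Sz|+H(f,w)\ \ge\ H(f,w),
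\end{align*}
because the terms containing $\log\sigma$ cancel. By \eqref{change}, this proves \eqref{lower}.
\end{proof}

\section{Maximizers of the least entropy}\label{sec:max}

We now find a maximizer and compare it with its curvature image.

\begin{proof}[Proof of Theorem \ref{maxmin}]
\textit{Step 1: Existence.} The entropy $\E$ is continuous on the open set of bodies with the origin in their interior, and equals $+\infty$ elsewhere. It is therefore upper semicontinuous. Each $\Phi\in\AG$ acts continuously on convex bodies, so the infimum $\E_*$ is upper semicontinuous too.

If $\Omega\in\KG$, its John ellipsoid $p+PB$ is $G$-invariant by uniqueness. Hence $gp=p$ and $gPg^{-1}=P$ for all $g\in G$, and the map $x\mapsto P^{-1}(x-p)$ belongs to $\AG$. By \eqref{john}, every orbit meets the compact set
\[
\{\Omega\in\KG: B\subset\Omega\subset(n+1)B\}.
\]
The function $\E_*$ attains a maximum on this set. As $\E_*$ is constant on orbits, this is its maximum on $\KG$.

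\textit{Step 2: The equation.} Let $\Omega$ be a maximizer. By Proposition \ref{position} and scale invariance, we may move it within its orbit so that $\E(\Omega)=\E_*(\Omega)$ and $\fint\sigma_\Omega^{-q}=1$. The same proposition shows that
\[
f=\sigma_\Omega^{-q-1},\qquad w=\sigma_\Omega^{-q}
\]
satisfy the hypotheses of Lemma \ref{key}. For this choice $H(f,w)=0$ and $W_f(\Omega)=\frac1{n+1}\log v(\Omega)=\E(\Omega)$.

Let $\Gamma$ be the unique convex body with curvature function $f$ and centroid at the origin. Since $f$ is $G$-invariant, uniqueness gives $\Gamma\in\KG$. Lemma \ref{key} and the maximality of $\Omega$ now yield
\[
W_f(\Gamma)\le\E_*(\Gamma)\le\E_*(\Omega)=\E(\Omega)=W_f(\Omega).
\]
By Theorem \ref{minkowski}, $\Omega=\lambda\Gamma+p$ for some $\lambda>0$ and $p\in\R^{n+1}$. So $\Omega$ has curvature function $\lambda^n\sigma_\Omega^{-q-1}$. Replacing $\Omega$ by $r\Omega$ multiplies the constant $\lambda^n$ by $r^{n+q+1}$. After a dilation, therefore, $\Omega$ has curvature function $\sigma_\Omega^{-q-1}$.

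\textit{Step 3: Smoothness.} The function $\sigma_\Omega^{-q-1}$ is positive and Lipschitz. Repeated use of Theorem \ref{regularity} shows that $\sigma_\Omega$ is smooth, that $A[\sigma_\Omega]>0$, and that \eqref{MA} holds.
\end{proof}

\section{Non-spherical solutions with prescribed symmetry}\label{sec:construction}

It remains to rule out the ball. We apply Lemma \ref{key} to a perturbed ball, taking for $f$ and $w$ the linearizations of the functions used in Step 2.

\begin{theorem}\label{nonround}
Suppose that $G\subset O(n+1)$ fixes a nonzero spherical harmonic $\phi$ of degree $d\ge3$, and put $m_d=(d-1)(n+d)$. If $0<\alpha<1/m_d$, then the $G$-invariant solutions given by Theorem \ref{maxmin} are not spheres.
\end{theorem}

\begin{proof}
Theorem \ref{maxmin} applies because $m_d>n+2$. Normalize $\fint\phi^2=1$. For small $\epsilon$ we have $A[1+\epsilon\phi]>0$, so $1+\epsilon\phi$ is the support function of a body $\Omega_\epsilon\in\KG$. Put
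\[
f=1-(q+1)\epsilon\phi,\qquad w=1-q\epsilon\phi .
\]
These functions are positive for small $\epsilon$. Since $d\ge3$, the harmonic $\phi$ is orthogonal to all polynomials of degree at most two. Hence $f$ is centred, $w$ is isotropic and $\fint w=1$, with no error terms.

We expand the right side of \eqref{lower}. From $\operatorname{tr}A[\phi]=(\Delta+n)\phi=-m_d\phi$ and \eqref{dv},
\[
\frac1{n+1}\frac{d}{d\epsilon}v(\Omega_\epsilon)=\fint\phi\,(1-m_d\epsilon\phi)+O(\epsilon^2)=-m_d\epsilon+O(\epsilon^2).
\]
Also $v(\Omega_0)=1$ and $\fint(1+\epsilon\phi)f=1-(q+1)\epsilon^2$. Therefore
\[
W_f(\Omega_\epsilon)=\Big(q+1-\frac{m_d}2\Big)\epsilon^2+O(\epsilon^3).
\]
For a constant $a$, Taylor expansion gives $\fint w\log(1-a\epsilon\phi)=(qa-\frac12a^2)\epsilon^2+O(\epsilon^3)$. Taking $a=q+1$ and $a=q$,
\[
H(f,w)=\Big(\frac{q^2-1}2-\frac{q+1}q\cdot\frac{q^2}2\Big)\epsilon^2+O(\epsilon^3)=-\frac{q+1}2\,\epsilon^2+O(\epsilon^3).
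\]
Since $q+1=1/\alpha$, Lemma \ref{key} gives
\[
\E_*(\Omega_\epsilon)\ge\frac12\Big(\frac1\alpha-m_d\Big)\epsilon^2+O(\epsilon^3)>0
\]
for small $\epsilon\ne0$. So the maximum of $\E_*$ is positive. A $G$-invariant ball has its centre fixed by $G$, so it lies in the orbit of $B$, where $\E_*\le\E(B)=0$. Thus no maximizer has a ball in its orbit.
\end{proof}

The last ingredient is the existence of $\phi$, which is \cite[Proposition 9.2]{AR}. We include a short proof.

\begin{proposition}\label{harmonic}
A closed subgroup $G\subset O(n+1)$ that is not transitive on $\Sp^n$ fixes nonzero spherical harmonics of arbitrarily large degree.
\end{proposition}

\begin{proof}
Any $G$-orbit $\mathcal O\subset\Sp^n$ is a proper closed subset. For small $\delta>0$, the continuous $G$-invariant function $u(z)=\max\{\delta-\operatorname{dist}(z,\mathcal O),0\}$ is positive on $\mathcal O$ and vanishes on a nonempty open set. It is therefore not real analytic on the connected manifold $\Sp^n$, and its expansion in spherical harmonics has infinitely many nonzero terms. Each term is $G$-invariant, since $G$ acts unitarily on $L^2(\Sp^n)$ and preserves each eigenspace of $\Delta$.
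\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{harmonic} provides the harmonic, Theorem \ref{maxmin} provides the solution, and Theorem \ref{nonround} shows that the solution is not a sphere.
\end{proof}

In particular we recover \cite[Corollary 9.3]{AR}.

\begin{corollary}
If $0<\alpha<\frac1{2(n+3)}$, then \eqref{soliton} has a smooth, closed, uniformly convex solution that is axially symmetric and is not a sphere.
\end{corollary}

\begin{proof}
Take $G=O(n)$, acting on the first $n$ coordinates, and the degree three harmonic $\phi=z_{n+1}^3-\frac3{n+3}z_{n+1}$.
\end{proof}

\end{document}
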